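\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PLS}{\textup{\textsf{PLS}}\xspace}
\newcommand{\EQ}{\textup{\textsc{XOS-Equilibrium}}\xspace}
\newcommand{\MAXCUT}{\textup{\textsc{Local-Max-Cut}}\xspace}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Intractability of Pure Equilibria in\\ Simultaneous Second-Price Auctions with XOS Bidders}
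\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study combinatorial auctions in which every item is sold in its own second-price auction. When the bidders have XOS valuations, this game always has a pure Nash equilibrium in which nobody overbids on any bundle. Such an equilibrium can be found efficiently for the smaller class of submodular valuations, and the problem is intractable for the larger class of subadditive valuations. We settle the XOS case, which was left open by Dobzinski, Fu and Kleinberg (SODA 2015). With two bidders and $m$ items, finding any such equilibrium requires $2^{\Omega(m)}$ bits of randomized communication. With many bidders whose valuations are listed explicitly, the problem is \PLS-complete, even if each valuation is a maximum of at most $16$ additive functions.
\end{abstract}

\section{Introduction}

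A seller has several items, and each buyer has a value for every bundle of them. How should the items be sold? One of the simplest answers is to run a separate second-price auction for each item, all at the same time. This format cannot express preferences over bundles, so bidders must strategize, and the auction has to be judged by its equilibria.

\citet{CKS16} initiated this analysis for \emph{XOS} valuations. An XOS valuation is a maximum of additive functions, called \emph{clauses}, and the class lies between the submodular and the subadditive valuations in the hierarchy of \citet{LLN06}. Even a single second-price auction has degenerate equilibria, in which one bidder deters all others with an enormous bid. Christodoulou et al.\ therefore require \emph{no overbidding}: a bidder's bids on any bundle sum to at most her value for it. They proved that XOS bidders always have a pure Nash equilibrium without overbidding, and that every such equilibrium achieves at least half of the optimal welfare. From now on, ``equilibrium'' refers to this notion.

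This guarantee is more convincing if an equilibrium can also be found. For submodular bidders a greedy procedure finds one in polynomial time. For XOS bidders the known method is a best-response process, which can take exponentially many steps \citep{CKS16}.

\citet{DFK15} studied the complexity of the problem systematically. They gave further algorithms for submodular bidders and an exponential communication lower bound for subadditive bidders, for whom an equilibrium need not exist. For XOS bidders they obtained a partial result. Call an equilibrium \emph{traditional} if each bidder's winning bids are given by the clause that an oracle reports for her bundle. They showed that finding a traditional equilibrium takes exponentially many oracle queries. This rules out the known techniques, but an auction can have many other equilibria, and one of those might be easy to find. To our knowledge, the following two questions have remained open.
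\begin{enumerate}
\item Can XOS bidders find an equilibrium with polynomial communication, for instance with polynomially many value and demand queries?
\item Can an equilibrium be computed in polynomial time when all clauses are listed in the input?
\end{enumerate}

\paragraph{\bf Our contribution.}
We resolve both questions.
\begin{enumerate}
\item Finding an equilibrium for two XOS bidders and $m$ items requires $2^{\Omega(m)}$ bits of communication, even with randomization (\cref{thm:comm}). The bound is unconditional and applies to all equilibria.
\item For explicitly listed valuations the problem is \PLS-complete, even with at most $16$ clauses per bidder (\cref{thm:member,thm:hard}).
\end{enumerate}
Both results hold for every tie-breaking rule. The first uses few bidders with many clauses, and the second uses many bidders with few clauses. One of the two must be large: for a constant number of bidders with polynomially many clauses, an equilibrium can be found by enumeration.

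Our starting point is the proof by \citet{GHH23} that finding an EFX allocation for two submodular agents is \PLS-complete. Following \citet{PR20}, they view a nearly even split of $2k+1$ items as a vertex of the odd Kneser graph, and hide an objective function in a small perturbation of a valuation that otherwise only counts items. They then simulate local search on bit strings. A string is stored together with its negation, a bit flip passes through an intermediate vertex, and a Hamming-distance term steers malformed vertices towards well-formed ones.

We adapt both parts of their reduction. The first part is not enough by itself, since a bidder can defend a poor allocation with bids unrelated to the clause that determines her value. Our main technical contribution is a gadget that removes this freedom. The bidder is made to hold a set of auxiliary items that spells out a string, and a competitor forces her to bid almost her full value on them. No overbidding then bounds her remaining bids by the clauses associated with that string. Intermediate clauses and a Hamming-distance term force the string to describe the bundle that she actually holds.

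The gadget uses the no-overbidding condition on proper subsets of the bundle won. Our results therefore do not cover the weaker condition that constrains only the total bid on that bundle \citep{FKL12}, and they do not cover mixed equilibria.

\paragraph{\bf Further related work.}
Welfare guarantees for subadditive bidders were proved by \citet{BR11} and \citet{FFGL13}. Hardness results are known for Bayesian equilibria \citep{CP14} and for no-regret learning \citep{DS16} in these auctions. \citet{DK17} showed that best-response dynamics can reach good welfare without converging.

Odd Kneser graphs already appear in the query lower bound of \citet{DFK15}. Allocations whose welfare cannot be improved by moving one item were studied by \citet{BDO18} and \citet{BDN19}, and we use the communication lower bound for local search from the latter paper. Hardness of finding such allocations does not imply hardness of finding equilibria: for submodular bidders the former are hard to find and the latter are easy.

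\paragraph{\bf Outline.}
\Cref{sec:prelims} defines the auction and records two properties of its equilibria. \Cref{sec:lock} presents the gadget. We apply it to prove the communication lower bound in \cref{sec:comm} and \PLS-completeness in \cref{sec:pls}.

\section{Preliminaries}\label{sec:prelims}

There are $n\ge2$ bidders and a set $M$ of $m$ items. For $a\in\RR^M$ and $S\subseteq M$ we write $a(S)=\sum_{j\in S}a_j$. A valuation $v\colon 2^M\to\RR_{\ge0}$ is \emph{XOS} if $v(S)=\max_{a\in\mathcal A}a(S)$ for a finite non-empty set $\mathcal A\subseteq\RR_{\ge0}^M$ of clauses. Adding an additive valuation to an XOS valuation gives an XOS valuation.

Each bidder $i$ has an XOS valuation $v_i$ and submits a bid vector $b^i\in\RR_{\ge0}^M$. Every item goes to a highest bidder, with ties broken arbitrarily. This yields an allocation $(S_1,\dots,S_n)$. With $\pi^i_j=\max_{h\ne i}b^h_j$, the utility of bidder $i$ is $v_i(S_i)-\pi^i(S_i)$.

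\begin{definition}
A bid profile, together with its allocation, is an \emph{equilibrium} if no bidder can increase her utility by changing her bids, and $b^i(S)\le v_i(S)$ for all $i$ and all $S\subseteq M$.
\end{definition}

The next two lemmas are standard; see \citet{CKS16} and \citet{FKL12}. The first shows that it makes no difference whether a deviating bidder may overbid, or how ties are broken after a deviation.

\begin{lemma}\label{lem:br}
Fix the bids of all bidders other than $i$. The largest utility that $i$ can obtain is
\[
\max_{Z\subseteq M}\big(v_i(Z)-\pi^i(Z)\big)=\max_{a}\sum_{j\in M}\max(a_j-\pi^i_j,0),
\]
where $a$ ranges over her clauses. She obtains it, without overbidding, by bidding a clause that attains the maximum.
\end{lemma}
\begin{proof}
No bid yields more than the left-hand side, and the equality follows by exchanging the maxima over $Z$ and $a$. Bidding a clause $a$ is never overbidding. With this bid she wins every item with $a_j>\pi^i_j$ and no item with $a_j<\pi^i_j$, so her utility is at least $\sum_j\max(a_j-\pi^i_j,0)$.
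\end{proof}

We call the highest bid $p_j=\max_i b^i_j$ the \emph{price} of item $j$. It is what any other bidder would have to pay to take the item from its winner.

\begin{lemma}\label{lem:eq}
In an equilibrium, every bidder $i$ satisfies
\begin{align}
p(X)&\le v_i(X) &&\text{for all } X\subseteq S_i,\tag{E1}\label{E1}\\
v_i(S_i\cup Y)-v_i(S_i)&\le p(Y) &&\text{for all } Y\subseteq M\setminus S_i.\tag{E2}\label{E2}
\end{align}
\end{lemma}
\begin{proof}
On $S_i$ we have $p=b^i$, which gives \eqref{E1}. Outside $S_i$ we have $p=\pi^i$, so \eqref{E2} follows from \cref{lem:br} with $Z=S_i\cup Y$.
\end{proof}

The following example shows the kind of equilibrium that a reduction from local search has to exclude.

\begin{example}
There are two items. Bidder 1 has clauses $(3,0)$ and $(0,3)$, and bidder 2 has the single clause $(0,1)$. The bids $b^1=(1,2)$ and $b^2=(0,0)$ form an equilibrium in which bidder 1 wins both items. Moving the second item to bidder 2 would increase the welfare. Bidder 1 prevents this by bidding $2$ on an item that adds nothing to her value.
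\end{example}

\section{Locked Valuations}\label{sec:lock}

In this section we construct XOS valuations whose equilibrium bids we can control. We first give the construction and then describe its behavior in equilibrium.

\subsection{The construction}

Let $G$ be a set of \emph{core items}. An \emph{affine clause} is a function $c(H)=c(\emptyset)+\sum_{j\in H}c_j$ on subsets $H\subseteq G$, where the constant $c(\emptyset)$ is a positive integer and the weights $c_j$ are non-negative integers.

\begin{definition}
A \emph{scheme} consists of a set of \emph{states} $\Sigma^q$, where $\Sigma$ is a finite alphabet and $q\ge1$, together with:
\begin{enumerate}
\item a finite non-empty set $\cC_x$ of affine clauses for every state $x$;
\item a possibly empty subset $\cC_{x\to y}\subseteq\cC_y$ for every ordered pair of states $x,y$ that differ in exactly one coordinate.
\end{enumerate}
The affine clauses in $\cD_x=\cC_x\cup\bigcup_y\cC_{x\to y}$ are called \emph{visible} from $x$.
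\end{definition}

Given a scheme, let $W$ be the largest value of $c(G)$ among its affine clauses, and let $\delta=1/(8q)$. We introduce a \emph{private item} $z$ and a set $[q]\times\Sigma$ of \emph{keys}. A state $x$ is represented by the $q$ keys $L(x)=\{(t,x_t):t\in[q]\}$. The \emph{locked valuation} of the scheme is the XOS valuation with the following clauses, in which all unspecified weights are zero.
\begin{itemize}
\item For every state $y$ and every $c\in\cC_y$ there is a \emph{resting clause}. It has weight $c_j$ on each $j\in G$, weight $c(\emptyset)$ on $z$, and weight $W+\delta$ on each key in $L(y)$.
\item For every pair $x,y$ as above and every $c\in\cC_{x\to y}$ there is a \emph{moving clause}. It is the resting clause of $y$ and $c$, with an additional weight $W-\frac14$ on the unique key in $L(x)\setminus L(y)$.
\end{itemize}
In both cases we call $y$ the \emph{target} of the clause and $c$ its \emph{affine part}.

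\begin{definition}\label{def:locked}
A bidder in an auction is \emph{locked} by a scheme if the following hold.
\begin{enumerate}
\item Her valuation is the locked valuation of the scheme, possibly plus an additive valuation on items other than the core items, $z$, and her keys.
\item One other bidder, her \emph{keeper}, has marginal value exactly $W$ for each of her keys with respect to every bundle not containing that key.
\item All bidders other than these two have value zero for her keys, and all other bidders, including the keeper, have value zero for $z$.
\end{enumerate}
\end{definition}

\subsection{Locked bidders in equilibrium}

The next lemma says that a locked bidder is always in a definite state. Every clause visible from that state gives a lower bound on the prices of the core items that she lacks. Only visible clauses can justify her bids on the core items that she holds.

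\begin{lemma}\label{lem:lock}
Consider an equilibrium, and let $H$ be the set of core items won by a locked bidder. Then she wins exactly the keys $L(x)$ among her own keys, for some state $x$, and there is a $c^*\in\cC_x$ such that
\begin{align}
c(H\cup Y)&<c^*(H)+p(Y)+\tfrac12 &&\text{for all } c\in\cD_x \text{ and } Y\subseteq G\setminus H,\tag{L1}\label{L1}\\
p(X)&<\max_{c\in\cD_x}\sum_{j\in X}c_j+\tfrac12 &&\text{for all } X\subseteq H.\tag{L2}\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Let $v$ be the locked valuation, $S$ the bidder's bundle, and $L$ the set of her own keys in $S$. The additional additive valuation plays no role, because we apply \eqref{E1} and \eqref{E2} to her only with sets $X,Y$ on which it vanishes. Choose a clause that attains $v(S)$. Let $x$ be its target and $c^*\in\cC_x$ its affine part.

\textbf{The keys.}
If $z\notin S$, then $p_z=0$ by \eqref{E1} for the winner of $z$. Adding $z$ to $S$ would increase her value by at least $c^*(\emptyset)>0$, contradicting \eqref{E2}. Likewise, a key in $L(x)\setminus S$ would have price at most $W$ and would increase her value by at least $W+\delta$. Hence $z\in S$ and $L(x)\subseteq L$.

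By \eqref{E2} for the keeper, every key in $L$ has price at least $W$. Therefore \eqref{E1} gives
\[
W|L|\le p(L)\le v(L)\le q(W+\delta)+W-\tfrac14<(q+1)W.
\]
It follows that $L=L(x)$, and so $v(S)=q(W+\delta)+c^*(H)$.

\textbf{Proof of \eqref{L1}.}
Each $c\in\cD_x$ is the affine part of a resting clause with target $x$, or of a moving clause from $x$ to another state. In either case that clause has total weight at least $q(W+\delta)-\delta-\frac14$ on $L(x)$. Since $\delta\le\frac18$,
\[
v(S\cup Y)-v(S)\ge c(H\cup Y)-c^*(H)-\tfrac38,
\]
and \eqref{E2} gives the claim.

\textbf{Proof of \eqref{L2}.}
We bound $v(L(x)\cup X)$, noting that this set does not contain $z$. A clause with positive weight on all of $L(x)$ either has target $x$ or is a moving clause from $x$. Its affine part $c$ is then visible from $x$, and its value on $L(x)\cup X$ is at most $qW+\frac18+\sum_{j\in X}c_j$. Any other clause has value at most $(q-1)(W+\delta)+W\le qW+\frac18$ on this set, by the choice of $W$. Thus \eqref{E1} yields
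\[
qW+p(X)\le p(L(x)\cup X)\le qW+\tfrac18+\max_{c\in\cD_x}\sum_{j\in X}c_j.\qedhere
\]
\end{proof}

\section{Exponential Communication for Two Bidders}\label{sec:comm}

\paragraph{\bf The model.}
Each bidder knows only her own valuation and has unlimited computational power. The bidders share a random string and exchange messages. On every input, they must output the allocation of some equilibrium with probability at least $2/3$. They do not have to output the bids.

\begin{theorem}\label{thm:comm}
Finding the allocation of an equilibrium for two XOS bidders and $m$ items requires $2^{\Omega(m)}$ bits of randomized communication. This holds even if all clause weights are rational numbers with $\poly(m)$ bits.
\end{theorem}

\paragraph{\bf Local search on the odd Kneser graph.}
The vertices of the odd Kneser graph $K(2k+1,k)$ are the $k$-element subsets of $G=[2k+1]$, and two vertices are adjacent if they are disjoint. Thus the neighbors of $T$ are the sets $G\setminus(T\cup\{j\})$ for $j\notin T$. We reduce from the following problem.

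\begin{theorem}[\citealp{BDN19}]\label{thm:bdn}
Two parties hold functions $f_1$ and $f_2$, respectively, from the vertices of $K(2k+1,k)$ to $\{0,\dots,R\}$, where $R$ is a suitable commonly known integer with $\poly(k)$ bits. Finding a vertex $T$ such that $f_1(T)+f_2(T)\ge f_1(T')+f_2(T')$ for all neighbors $T'$ of $T$ requires $2^{\Omega(k)}$ bits of randomized communication.
\end{theorem}

\subsection{The valuations}

Assume $k,R\ge1$, and put $E=(k+2)R$ and $B=12(k+2)^2R$. The core items are the elements of $G$. For $i\in\{1,2\}$ and every set $S\subseteq G$ of size $k+1$, define
\[
g^i_S(H)=B\,|H\cap S|+4\Big[f_i(G\setminus S)+\sum_{j\in S\setminus H}\big(f_i(S\setminus\{j\})-f_i(G\setminus S)\big)\Big].
\]
This is an affine function of $H$. It has weight zero outside $S$, and its weight on $j\in S$ is
\begin{equation}\label{eq:weight}
B+4\big(f_i(G\setminus S)-f_i(S\setminus\{j\})\big)\in[B-4R,\,B+4R].
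\end{equation}
The expression in square brackets has absolute value at most $E$, and $B>8E$. So when $|H|\le k+1$, the maximum $g^i(H)=\max_S g^i_S(H)$ is attained at a set $S\supseteq H$, and
\begin{equation}\label{eq:coarse}
\big|g^i(H)-B|H|\big|\le4E.
\end{equation}
For the two middle sizes we obtain the exact values
\begin{equation}\label{eq:middle}
g^i(H)=\begin{cases}
Bk+4f_i(H)&\text{if }|H|=k,\\
B(k+1)+4f_i(G\setminus H)&\text{if }|H|=k+1.
\end{cases}
\end{equation}

The scheme of bidder $i$ has state set $\{0,1\}^{2k+1}$, and we identify states with subsets of $G$. For a state $x$ and a set $S$ of size $k+1$, let
\[
c^i_{x,S}(H)=g^i_S(H)+|H|-|H\sd x|+B.
\]
Since $|H|-|H\sd x|=2|H\cap x|-|x|$, the new terms add weight $2$ to each item of $x$ and otherwise change only the constant. That constant is at least $B-4E-(2k+1)>0$, so $c^i_{x,S}$ is an affine clause. Define
\[
\cC_x=\begin{cases}
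\{c^i_{x,x}\}&\text{if }|x|=k+1,\\
\{c^i_{x,S}:|S|=k+1\}&\text{otherwise,}
\end{cases}
\qquad
\cC_{x\to y}=\begin{cases}
\{c^i_{y,x}\}&\text{if }|x|=k+1,\\
\cC_y&\text{otherwise.}
\end{cases}
\]
If $|x|=k+1$ and $y$ differs from $x$ in one coordinate, then $|y|\ne k+1$. Hence $\cC_{x\to y}\subseteq\cC_y$ in all cases.

Each bidder will be the other's keeper, so she must know the other's parameter $W$. The proof of \cref{lem:lock} uses only that $W$ is an upper bound on $c(G)$ for every affine clause $c$. We therefore use the commonly known bound $W=(k+3)B$ for both schemes. It is valid because $c^i_{x,S}(G)\le(k+2)B+4R+2k+1$.

Each bidder gets her own keys and her own private item. Her valuation is her locked valuation plus an additive value of $W$ for each key of the other bidder. Both bidders are then locked, and $v_i$ is an XOS valuation determined by $f_i$ alone. There are $m=5(2k+1)+2$ items, and all weights have $\poly(k)$ bits.

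\subsection{From equilibria to local maxima}

Fix an equilibrium, and let $H_i$ be the set of core items won by bidder $i$. We first show that the state records the bundle in the case that matters.

\begin{lemma}\label{lem:track}
Let $x$ be the state of bidder $i$. If $|x|=k+1$ or $|H_i|=k+1$, then $x=H_i$.
\end{lemma}
\begin{proof}
Write $H=H_i$, and let $c^*=c^i_{x,S^*}$ be the affine clause given by \cref{lem:lock}. Suppose that $x\ne H$. We will find a state $y$ one step closer to $H$, and a set $S$, such that
\[
c^i_{y,S}\in\cC_{x\to y}\qquad\text{and}\qquad g^i_S(H)\ge g^i_{S^*}(H).
\]
Then $c^i_{y,S}(H)\ge c^*(H)+1$, contradicting \eqref{L1} with $Y=\emptyset$.

If $|x|=k+1$, then $S^*=x$. We take $S=x$ and any $y$ that is one step closer to $H$.

Otherwise $|H|=k+1\ne|x|$. We take $S=H$, which maximizes $g^i_S(H)$. It suffices to choose $y$ such that $y=H$ or $|y|\ne k+1$. If $|x|\le k$, remove an element of $x\setminus H$ if there is one, which gives $|y|<k$. If there is none, add an element of $H\setminus x$, which gives $y\subseteq H$. If $|x|\ge k+2$, add an element of $H\setminus x$ if there is one, which gives $|y|>k+2$. If there is none, remove an element of $x\setminus H$, which gives $y\supseteq H$. In each case $y$ is as required.
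\end{proof}

\begin{lemma}\label{lem:localmax}
One of the two bidders wins exactly $k$ core items, and these items form a local maximum of $f_1+f_2$ in $K(2k+1,k)$.
\end{lemma}
\begin{proof}
By symmetry, assume that $T=H_2$ has at most $k$ elements. By \cref{lem:track}, the state $x$ of bidder 2 does not have size $k+1$, so $c^2_{x,S}$ is visible for every $S$. We apply \eqref{L1} with $Y=\{j\}$ and use that $2|H\cap x|-|x|$ is non-decreasing in $H$. This gives
\begin{equation}\label{eq:demand}
p_j>g^2(T\cup\{j\})-g^2(T)-\tfrac12\qquad\text{for all }j\in G\setminus T.
\end{equation}
By \eqref{eq:coarse}, each of these prices exceeds $B-8E-\frac12>0$. All of these items are won by bidder 1, so $H_1=G\setminus T$.

\textbf{The split is nearly even.}
By \eqref{L2} and \eqref{eq:weight},
\[
p(H_1)<(k+1)(B+4R)+2(2k+1)+\tfrac12.
\]
If $|H_1|\ge k+2$, then also $p(H_1)>(k+2)(B-8E-\frac12)$. Combining the two bounds,
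\[
B<(k+2)\big(8E+\tfrac12\big)+4(k+1)R+4k+\tfrac52\le8(k+2)^2R+9(k+2)R\le11(k+2)^2R,
\]
contrary to the choice of $B$. Hence $|H_1|=k+1$ and $|T|=k$.

\textbf{No neighbor is better.}
Every neighbor of $T$ has the form $T'=H_1\setminus\{j\}$ with $j\in H_1$. By \eqref{eq:middle} and \eqref{eq:demand},
\[
p_j>B+4\big(f_2(T')-f_2(T)\big)-\tfrac12.
\]
By \cref{lem:track}, the state of bidder 1 is $H_1$. Every affine clause visible from that state has the form $c^1_{y,H_1}$. Therefore \eqref{L2} and \eqref{eq:weight} give
\[
p_j<B+4\big(f_1(T)-f_1(T')\big)+2+\tfrac12.
\]
Subtracting, we get $4\big(f_1(T')+f_2(T')-f_1(T)-f_2(T)\big)<3$. Since the values are integers, $f_1(T')+f_2(T')\le f_1(T)+f_2(T)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:comm}]
Let $k=\lfloor(m-7)/10\rfloor$. Given $f_1$ and $f_2$, the two parties build the valuations above without communicating, and add worthless items to reach exactly $m$. By \cref{lem:localmax}, the allocation of any equilibrium reveals a local maximum of $f_1+f_2$. The bound follows from \cref{thm:bdn}.
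\end{proof}

The theorem also covers the standard oracle models. A \emph{value query} returns $v_i(S)$. A \emph{demand query} returns a bundle maximizing value minus total price, for given item prices. An \emph{XOS query} returns a clause attaining $v_i(S)$.

\begin{corollary}
For every $n\ge2$, any randomized algorithm that finds an equilibrium for $n$ XOS bidders with probability at least $2/3$ makes $2^{\Omega(m)}$ value, demand and XOS queries in the worst case.
\end{corollary}
\begin{proof}
Add $n-2$ bidders with the zero valuation. By \eqref{E1} they win only items of price zero, so the proof of \cref{lem:localmax} is unchanged. Both parties can simulate the algorithm using their shared randomness. Only the answers to the queries need to be communicated, and each answer has $\poly(m)$ bits.
\end{proof}

\section{\PLS-completeness for Explicit Valuations}\label{sec:pls}

\paragraph{\bf Polynomial Local Search (\PLS).}
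The class \PLS \citep{JPY88} captures the search for a local optimum when polynomial time suffices to produce an initial solution, to evaluate a solution, and to find a better neighbor if one exists. A reduction between search problems consists of two polynomial-time maps. The first transforms instances, and the second turns any solution of the transformed instance into a solution of the original one. We call a problem \PLS-complete if it reduces to a problem in \PLS and every problem in \PLS reduces to it.\footnote{This formulation does not require that the no-overbidding condition can be checked efficiently for arbitrary bids. The equilibria produced in \cref{thm:member} can be checked efficiently, since each bid vector is one of the bidder's clauses.}

\begin{definition}[\EQ]
An instance consists of a set of items and, for each bidder, a list of clauses with rational weights written in binary. A solution is an equilibrium, given by its bids and its allocation.
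\end{definition}

\subsection{\PLS-membership}

Membership follows from the potential argument of \citet{CKS16}, which we include for completeness.

\begin{theorem}\label{thm:member}
\EQ reduces to a problem in \PLS.
\end{theorem}
\begin{proof}
A feasible solution selects one clause $a^i$ for each bidder, and its neighbors are obtained by changing one selection. The objective is to maximize $\Phi=\sum_{j\in M}\max_i a^i_j$. Suppose that each bidder bids her selected clause. Then for every $i$,
\[
\Phi=\pi^i(M)+\sum_{j\in M}\max(a^i_j-\pi^i_j,0),
\]
and the first term does not depend on $a^i$. By \cref{lem:br}, the bids at a local maximum form an equilibrium.
\end{proof}

In particular, for a constant number of bidders an equilibrium can be found in polynomial time by trying all selections.

\subsection{\PLS-hardness}

\begin{theorem}\label{thm:hard}
\EQ is \PLS-hard, even if every bidder has at most $16$ clauses.
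\end{theorem}

We reduce from the following problem, which \citet{SY91} proved to be \PLS-complete.

\begin{definition}[\MAXCUT]
An instance is a simple graph on the vertex set $[r]$ with positive integer edge weights $w_e$. Given sides $s_1,\dots,s_r\in\{0,1\}$, an edge is \emph{cut} if its endpoints are on different sides. Let $C_i$ and $U_i$ be the total weights of the cut and uncut edges at vertex $i$. The goal is to choose sides such that $U_i\le C_i$ for all $i$.
\end{definition}

Each vertex will be a bidder, and the endpoints of an uncut edge will compete for the same item. The difficulty is that the winner of that item has no reason to resolve the conflict. We therefore let a bidder detect that she ought to change sides, in which case she first yields all contested items to her neighbors.

\subsubsection{The auction}

Let $N=10(r+\sum_e w_e)$, and let $d_i$ be the total weight of the edges at $i$. There are two kinds of core items. Each edge $e$ has two \emph{edge items} $e^0,e^1$. Each ordered pair $(i,h)$ of adjacent vertices has two \emph{signals} $\sigma_{ih}^0,\sigma_{ih}^1$.

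Bidder $i\in[r]$ is locked by a scheme with $q=1$ and six states $(s,\ell)$, where $s\in\{0,1\}$ is her \emph{side} and $\ell\in\{0,1,2\}$ is her \emph{level}. The set $\cC_{(s,\ell)}$ consists of one affine clause $c^i_{s,\ell}$. Its constant is $N^4-\ell N^2(2d_i+1)>0$. For each edge $e=\{i,h\}$ it has the following weights, and all its other weights are zero.
\[
\begin{array}{c|l}
\text{item}&\text{weight in }c^i_{s,\ell}\\\hline
e^s&N^6w_e+r+1\ \text{ if }\ell=0,\qquad N^6w_e+i\ \text{ if }\ell\ge1\\[2pt]
\sigma_{ih}^s&N^4\\[2pt]
\sigma_{hi}^{1-s}&1+4\ell N^2w_e
\end{array}
\]
The weights in the last row are at most $N^3$. We set $\cC_{x\to y}=\cC_y$ for the moves
\[
(s,0)\rightleftarrows(s,1)\rightleftarrows(s,2)\rightarrow(1-s,0),\qquad s\in\{0,1\},
\]
and $\cC_{x\to y}=\emptyset$ for all other pairs. Each of these bidders thus has $6$ resting clauses and $10$ moving clauses. One further bidder, who is additive and values only keys, is the keeper for all of them. The auction can be constructed in polynomial time.

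\subsubsection{Correctness}

\begin{proof}[Proof of \cref{thm:hard}]
Fix an equilibrium. Let $H_i$ be the set of core items won by bidder $i$, and let $(s_i,\ell_i)$ be her state, which can be read off from the key that she wins. We show that $s_1,\dots,s_r$ solve the \MAXCUT instance.

The affine clause $c^*$ of \cref{lem:lock} is $c^i_{s_i,\ell_i}$, which we call her \emph{current} clause. We will use two facts repeatedly. By \eqref{L1}, if she does not win a core item that has weight $\omega$ in her current clause, then its price exceeds $\omega-\frac12$. By \eqref{E1}, an edge item or signal with a positive price is won by an endpoint of its edge.

\textbf{The signals determine the level.}
Let $A_i$ be the set of neighbors $h$ of $i$ with $\sigma_{hi}^{1-s_i}\in H_i$, and consider the odd integer
\[
\gamma_i=4\sum_{h\in A_i}w_{\{i,h\}}-2d_i-1.
\]
For $\ell\in\{0,1\}$, the difference $c^i_{s_i,\ell+1}(H_i)-c^i_{s_i,\ell}(H_i)$ lies between $N^2\gamma_i-r^2$ and $N^2\gamma_i$. It is therefore a non-zero integer with the same sign as $\gamma_i$. Applying \eqref{L1} with $Y=\emptyset$, we find that $\ell_i=2$ if $\gamma_i>0$, and $\ell_i=0$ if $\gamma_i<0$.

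\textbf{A bidder at level 2 has $U_i>C_i$.}
Let $h\in A_i$. The signal $\sigma_{hi}^{1-s_i}$ is won by $i$, so its price is at most $N^3$ by \eqref{E1}. If $s_h=1-s_i$, this signal would have weight $N^4$ in the current clause of $h$, which is impossible at that price. Hence $s_h=s_i$ for all $h\in A_i$, and
\begin{equation}\label{eq:gamma}
\gamma_i\le4U_i-2d_i-1=2(U_i-C_i)-1.
\end{equation}
In particular, $\ell_i=2$ implies $U_i\ge C_i+1$.

\textbf{No bidder is at level 2.}
Suppose otherwise. Let $i$ be the smallest vertex at level 2, and put $s=s_i$. Consider an uncut edge $e=\{i,h\}$. Either $\ell_h=0$, or $\ell_h=2$ and $h>i$. In both cases $e^s$ has weight at least $N^6w_e+i+1$ in the current clause of $h$.

The affine clauses visible to $i$ are those of the states $(s,2)$, $(s,1)$ and $(1-s,0)$. Each gives $e^s$ weight at most $N^6w_e+i$. If $i$ won $e^s$, its price would be less than $N^6w_e+i+\frac12$ by \eqref{L2} for $i$, and greater than this by \eqref{L1} for $h$. So $i$ does not win $e^s$. Its price therefore exceeds $N^6w_e+i-\frac12$, and it is won by $h$.

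Now consider $e^{1-s}$. No affine clause has positive weight on both $e^0$ and $e^1$. If $h$ wins both items, \eqref{L2} bounds their total price by $N^6w_e+r+\frac32$, so the price of $e^{1-s}$ is at most $r+1$. If neither $i$ nor $h$ wins $e^{1-s}$, its price is zero.

Let $Y$ consist of the items $e^{1-s}\notin H_i$, where $e$ ranges over the uncut edges at $i$. We have shown that $p(Y)\le r(r+1)$. We have also shown that $H_i$ contains $e^s$ for no uncut edge $e$ at $i$. Consequently,
\begin{align*}
c^i_{s,2}(H_i)+p(Y)+\tfrac12
&\le N^6C_i+2r(r+1)+rN^4+rN^3+N^4+\tfrac12\\
&<N^6(C_i+1)\le N^6U_i\le c^i_{1-s,0}(H_i\cup Y).
\end{align*}
Since $c^i_{1-s,0}$ is visible from $(s,2)$, this contradicts \eqref{L1}.

\textbf{The cut is locally optimal.}
All bidders in $[r]$ are now known to be at level 0. Let $\{i,h\}$ be an uncut edge whose endpoints are on side $s$. The signal $\sigma_{hi}^{1-s}$ has weight $1$ in the current clause of $i$. If $i$ did not win it, its price would exceed $\frac12$, and $h$ would win it. But the only affine clauses visible to $h$ are those of $(s,0)$ and $(s,1)$, and both give this signal weight zero. This contradicts \eqref{L2}.

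Hence $A_i$ consists of all neighbors of $i$ on its own side, and \eqref{eq:gamma} holds with equality. Since $\ell_i=0$, we have $\gamma_i<0$, and so $U_i\le C_i$ for every vertex $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2018)]{BDO18}
M.~Babaioff, S.~Dobzinski, and S.~Oren.
Combinatorial auctions with endowment effect.
In \emph{Proceedings of EC}, 2018.

\bibitem[Babichenko et~al.(2019)]{BDN19}
Y.~Babichenko, S.~Dobzinski, and N.~Nisan.
The communication complexity of local search.
In \emph{Proceedings of STOC}, 2019.

\bibitem[Bhawalkar and Roughgarden(2011)]{BR11}
K.~Bhawalkar and T.~Roughgarden.
Welfare guarantees for combinatorial auctions with item bidding.
In \emph{Proceedings of SODA}, 2011.

\bibitem[Cai and Papadimitriou(2014)]{CP14}
Y.~Cai and C.~H. Papadimitriou.
Simultaneous Bayesian auctions and computational complexity.
In \emph{Proceedings of EC}, 2014.

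\bibitem[Christodoulou et~al.(2016)]{CKS16}
G.~Christodoulou, A.~Kov\'acs, and M.~Schapira.
Bayesian combinatorial auctions.
\emph{Journal of the ACM}, 63(2), 2016. Preliminary version in ICALP 2008.

\bibitem[Daskalakis and Syrgkanis(2016)]{DS16}
C.~Daskalakis and V.~Syrgkanis.
Learning in auctions: Regret is hard, envy is easy.
In \emph{Proceedings of FOCS}, 2016.

\bibitem[Dobzinski et~al.(2015)]{DFK15}
S.~Dobzinski, H.~Fu, and R.~Kleinberg.
On the complexity of computing an equilibrium in combinatorial auctions.
In \emph{Proceedings of SODA}, 2015.

\bibitem[D\"utting and Kesselheim(2017)]{DK17}
P.~D\"utting and T.~Kesselheim.
Best-response dynamics in combinatorial auctions with item bidding.
In \emph{Proceedings of SODA}, 2017.

\bibitem[Feldman et~al.(2013)]{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient.
In \emph{Proceedings of STOC}, 2013.

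\bibitem[Fu et~al.(2012)]{FKL12}
H.~Fu, R.~Kleinberg, and R.~Lavi.
Conditional equilibrium outcomes via ascending price processes with applications to combinatorial auctions with item bidding.
In \emph{Proceedings of EC}, 2012.

\bibitem[Goldberg et~al.(2023)]{GHH23}
P.~W. Goldberg, K.~H{\o}gh, and A.~Hollender.
The frontier of intractability for EFX with two agents.
In \emph{Proceedings of SAGT}, 2023.

\bibitem[Johnson et~al.(1988)]{JPY88}
D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis.
How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem[Lehmann et~al.(2006)]{LLN06}
B.~Lehmann, D.~Lehmann, and N.~Nisan.
Combinatorial auctions with decreasing marginal utilities.
\emph{Games and Economic Behavior}, 55(2):270--296, 2006.

\bibitem[Plaut and Roughgarden(2020)]{PR20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
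\emph{SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

\bibitem[Sch\"affer and Yannakakis(1991)]{SY91}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20(1):56--87, 1991.

\end{thebibliography}

\end{document}
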